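\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}{Convention}
\numberwithin{equation}{section}
\newenvironment{subproof}{\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathcal L}
\newcommand{\bzero}{\mathbf 0}
\newcommand{\bp}{\mathbf p}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
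\newcommand{\BA}{\mathrm{BA}}
\newcommand{\VWA}{\mathrm{VWA}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Intrinsic approximation on manifolds: A short proof]{Intrinsic Diophantine approximation on manifolds: A short proof via Minkowski's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Fishman, Kleinbock, Merrill and Simmons: on a nondegenerate $k$-dimensional submanifold $M\subset\R^d$, the points which are badly approximable with exponent $c(k,d)$ by rationals lying on $M$ form a set of Hausdorff dimension $k$. Minkowski's theorem supplies an affine function with integer coefficients which is small on a given piece of $M$, and wherever this function is nonzero, rational points must have large denominators. No games are needed. The same function also yields the hyperplane winning property, without any auxiliary games, and the nullity of the set of very well approximable points for absolutely friendly measures.
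\end{abstract}

\maketitle

\section{Introduction and motivation}

By Dirichlet's theorem, every $\bx\in\R^d\smallsetminus\Q^d$ lies within $q^{-(1+1/d)}$ of infinitely many rational points $\bp/q$. Schmidt \cite{Schmidt1} showed that the points for which this can be improved by at most a constant factor form a set of full Hausdorff dimension. For points of a submanifold $M\subset\R^d$ the problem can be posed in two ways. In \emph{ambient} approximation all rational points are admitted. There Schmidt's theorem was extended to analytic nondegenerate manifolds by Beresnevich \cite{Beresnevich}, and a winning version was recently obtained by Datta and Shao \cite{DattaShao}. In \emph{intrinsic} approximation, the subject of this paper, only the rational points lying on $M$ are admitted, and the exponent $1+1/d$ gives way to a smaller one.

Write $H(\br)$ for the \emph{height} of $\br\in\Q^d$, that is, the least $q\in\N$ with $q\br\in\Z^d$, and put $\psi_c(q):=q^{-c}$. The set of \emph{badly intrinsically approximable} points with exponent $c$ is
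\[
\BA_M(\psi_c):=\Big\{\bx\in M:\inf_{\br\in\Q^d\cap M}H(\br)^c\,\|\bx-\br\|>0\Big\}.
\]
A positive function $\phi$ is a \emph{Dirichlet function} for $M$ if each $\bx\in M$ is the limit of a sequence $\br_n\in\Q^d\cap M$ along which $\|\bx-\br_n\|/\phi(H(\br_n))$ is bounded. Fishman, Kleinbock, Merrill and Simmons \cite{FKMS} found an exponent which limits the decay of Dirichlet functions on all nondegenerate manifolds (see Definition \ref{defnondeg}).

\begin{notation}\label{notationkd}
For $1\le k\le d$, let $N_{k,d}$ be the least value of $|\alpha_0|+\dots+|\alpha_d|$ over all choices of $d+1$ distinct multi-indices $\alpha_0,\dots,\alpha_d\in\N_0^k$, and let
\[
c(k,d):=(d+1)/N_{k,d}.
\]
\end{notation}

The minimum is attained by taking multi-indices in order of increasing degree. As there are $\binom{k-1+j}{j}$ of degree $j$, this is the constant of \cite[Notation 1.2]{FKMS}. For instance, $c(d,d)=1+1/d$, $c(d-1,d)=1$ and $c(1,d)=2/d$. Our purpose is to give a simple proof of the main theorem of that paper:

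\begin{theorem}[{\cite[Theorem 1.3]{FKMS}}]\label{theoremmain}
Every nondegenerate $k$-dimensional submanifold $M\subset\R^d$ satisfies
\[
\dim\big(\BA_M(\psi_{c(k,d)})\big)=k.
\]
In particular, $M$ has no Dirichlet function $\phi$ with $\phi(q)/\psi_{c(k,d)}(q)\to0$ as $q\to\infty$.
\end{theorem}

The exponent is sharp for Veronese varieties \cite[\S2]{FKMS}. Since $c(k,d)\le1$ for $k<d$, the theorem does not follow from the ambient results above.

The proof in \cite{FKMS} has three parts. A simplex lemma, obtained by expanding a determinant in $k(d+1)$ variables to order $N_{k,d}$, places nearby rational points of small height on a hyperplane section of $M$. Such sections may be curved and singular, so two new games are introduced to avoid them, and a chain of five lemmas reduces these games to the hyperplane game of \cite{BFKRW}. The dimension is then obtained from the theory of that game. Kleinbock and de Saxc\'e \cite{KdS} later found a more elementary argument for rational quadric hypersurfaces, which depends on the quadratic form. We know of no other proof for general $M$.

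We argue instead as in a classical irrationality proof. On a piece of $M$ of size $\rho$, Minkowski's theorem produces an affine function with integer coefficients which is $O(\rho^{1/c(k,d)})$. Its value at a rational point of height $q$ is either zero or at least $1/q$ in absolute value. So it is enough to find a ball of radius comparable to $\rho$ on which the function does not vanish, and for this one simply moves to a point where it is relatively large. The geometry of its zero set never has to be examined. Besides calculus, the proof uses only Minkowski's theorem, the Cauchy--Binet formula, the Arzel\`a--Ascoli theorem and the mass distribution principle.

\smallskip

Two further results are proved in \cite{FKMS}. Neither is needed for Theorem \ref{theoremmain}, but we derive both from the same auxiliary function, to show that the shorter route loses nothing. The relevant definitions are recalled in Sections \ref{sectiongame} and \ref{sectionVWA}.

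\begin{theorem}[{Cf.\ \cite[Theorem 4.3]{FKMS}}]\label{theoremwinning}
If every point of the $k$-dimensional submanifold $M\subset\R^d$ is nondegenerate, then $\BA_M(\psi_{c(k,d)})$ is hyperplane winning relative to $M$.
\end{theorem}

Let $\VWA_M(\psi_c)$ be the set of $\bx\in M$ for which there are $\epsilon>0$ and a sequence $\br_n\in\Q^d\cap M$ tending to $\bx$ with $\|\bx-\br_n\|\le H(\br_n)^{-c-\epsilon}$.

\begin{theorem}[{\cite[Theorem 1.5]{FKMS}}]\label{theoremVWA}
Let $\Psi:U\to M$ be a local parameterization of a $k$-dimensional submanifold $M\subset\R^d$, and let $\mu$ be an absolutely friendly measure on $U$ such that $\Psi(\bs)$ is nondegenerate for $\mu$-almost every $\bs$. Then
\[
\mu\big(\Psi^{-1}(\VWA_M(\psi_{c(k,d)}))\big)=0.
\]
In particular, if the degenerate points of $M$ have zero volume, then so does $\VWA_M(\psi_{c(k,d)})$.
\end{theorem}

The original proof of Theorem \ref{theoremVWA} relies on the sublevel set estimate \cite[Proposition 7.3]{KLW}, which we will not need.

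\begin{remark}
Several ideas below are borrowed. The count of multi-indices which produces $N_{k,d}$, and the comparison of $\rho^{D+1}$ with $\rho^D$ after rescaling, are both in \cite{FKMS}; counts of this kind go back to Bombieri and Pila \cite{BombieriPila}. In counting problems, Wilkie \cite{Wilkie} and Habegger \cite{Habegger} replaced the Bombieri--Pila determinant by an auxiliary polynomial with integer coefficients, and Habegger constructs his from Minkowski's theorem and the Cauchy--Binet formula, as we do. Our Cantor set is of the type used by Schmidt \cite{Schmidt1} to show that winning sets have full dimension. The descent through derivatives in Section \ref{sectiongame} is a quantitative form of the induction on the degree of a polynomial in \cite[\S3]{FKMS}, and resembles the induction on minors in \cite{Schmidt2,BFS}. Section \ref{sectionVWA} combines a standard covering argument for porous sets with the Borel--Cantelli scheme of \cite{PV}.
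\end{remark}

{\bf Outline.} Section \ref{sectionaux} contains the whole proof of Theorem \ref{theoremmain}. Theorem \ref{theoremwinning} is proved in Section \ref{sectiongame}, and Theorem \ref{theoremVWA} in Section \ref{sectionVWA}.

\begin{convention}
Distances are measured in the max norm $\|\cdot\|$ and balls are closed, so a ball is a cube. If $B=B(\bs,\rho)$, then $2B:=B(\bs,2\rho)$. The closed $\rho$-neighborhood of a set $S$ is written $S^{(\rho)}$. Submanifolds are smooth and embedded, and a \emph{local parameterization} is a diffeomorphism from an open set $U\subset\R^k$ onto a relatively open subset of $M$.
\end{convention}

\begin{convention}
From now on $N=N_{k,d}$ and $c=c(k,d)$. We write $X\lesssim Y$ if $X$ is at most $Y$ times a constant depending only on the objects fixed at the start of the section. A proof within a proof closes with $\triangleleft$.
\end{convention}

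\section{The auxiliary function and its consequences}\label{sectionaux}

\begin{definition}\label{defnondeg}
Let $\Psi:U\to M$ be a local parameterization. The point $\Psi(\bs)$ is \emph{nondegenerate} if for some $D\in\N$ the vectors $\partial^\alpha\Psi(\bs)$, $0<|\alpha|\le D$, span $\R^d$. The manifold $M$ is \emph{nondegenerate} if it has at least one such point.
\end{definition}

For each $D$ this is an open condition on $\bs$. Fix $\Psi$ and a compact set $V\subset U$ such that all points of $\Psi(V)$ are nondegenerate, and put $\Phi:=(1,\Psi)$. By compactness a single $D$ serves for all $\bs\in V$. The vectors $\partial^\alpha\Phi(\bs)$, $|\alpha|\le D$, then span $\R^{d+1}$, and by compactness again
\begin{equation}\label{nondeg}
\|\bw\|\lesssim\max_{|\alpha|\le D}|\bw\cdot\partial^\alpha\Phi(\bs)|\qquad(\bs\in V,\ \bw\in\R^{d+1}).
\end{equation}
Call $\bu\in U$ a \emph{rational parameter of height $q$} if $\Psi(\bu)\in\Q^d$ and $H(\Psi(\bu))=q$.

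\begin{lemma}[Auxiliary function]\label{lemmaaux}
There is $C\ge1$ such that to every ball $B(\bs,\rho)\subset V$ with $\rho\le1$ one can attach a smooth function $g:B(\bzero,1)\to\R$ with the following properties:
\begin{itemize}
\item[(a)] $\max_{|\alpha|\le D}|\partial^\alpha g(\bzero)|=1$;
\item[(b)] $\sum_{|\alpha|\le D+1}|\partial^\alpha g|\le C$ on $B(\bzero,1)$, so that in particular $g$ is $C$-Lipschitz;
\item[(c)] if $g(\bx)\ne0$ and $\bs+\rho\bx$ is a rational parameter of height $q$, then $q^{-c}\le C\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J$ be the matrix with rows $\rho^{|\alpha|}\partial^\alpha\Phi(\bs)$, $|\alpha|\le D$. By \eqref{nondeg}, $J\Z^{d+1}$ is a lattice of rank $d+1$. The square of its covolume is $\det(J^TJ)$, which by the Cauchy--Binet formula is the sum of the squares of the maximal minors of $J$. The minor with rows $\alpha_0,\dots,\alpha_d$ has absolute value $\lesssim\rho^{|\alpha_0|+\dots+|\alpha_d|}\le\rho^N$, so the covolume is $\lesssim\rho^N$. By Minkowski's theorem, a lattice of rank $n$ and covolume $\Delta$ has a nonzero vector of length at most $\sqrt n\,\Delta^{1/n}$. Hence some $\bw\in\Z^{d+1}$ satisfies
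\[
0<A:=\|J\bw\|\lesssim\rho^{N/(d+1)}=\rho^{1/c}.
\]
Define
\[
g(\bx):=A^{-1}\,\bw\cdot\Phi(\bs+\rho\bx).
\]
The numbers $\partial^\alpha g(\bzero)$, $|\alpha|\le D$, are the coordinates of $J\bw/A$, which gives (a). By \eqref{nondeg} we have $\rho^D\|\bw\|\lesssim A$, so for $|\alpha|=D+1$,
\[
|\partial^\alpha g|\lesssim A^{-1}\rho^{D+1}\|\bw\|\lesssim1\quad\text{on }B(\bzero,1).
\]
Together with (a) and Taylor's theorem, this bounds the lower derivatives as well and gives (b). Finally, in the situation of (c) the number $qAg(\bx)=\bw\cdot q\Phi(\bs+\rho\bx)$ is a nonzero integer, so $1/q\le A|g(\bx)|\lesssim\rho^{1/c}$.
\end{proof}

Property (c) takes the place of the simplex lemma \cite[Lemma 4.1]{FKMS}. The point of the construction is that the quantity $A$ made small by Minkowski's theorem is also the normalization which confines $g$ to a fixed precompact family. We use this to find balls of the following kind.

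\begin{definition}
Let $\gamma>0$. A ball $B$ of radius $\rho$ is \emph{$\gamma$-clear} if the height $q$ of every rational parameter in $2B$ satisfies $\gamma q^{-c}\le\rho$.
\end{definition}

\begin{observation}\label{obsclear}
Suppose that $\bt\in U$ lies in $\gamma$-clear balls $B_0,B_1,\dots$ whose radii satisfy $\rho_n\to0$ and $\rho_{n+1}\ge\lambda\rho_n$ for some $\lambda>0$. Then $\Psi(\bt)\in\BA_M(\psi_c)$.
\end{observation}

\begin{proof}
Given a rational parameter $\bu$ of height $q$, take the least $n$ with $\rho_n<\gamma q^{-c}$. Then $\bu\notin2B_n$, so
\[
\|\bt-\bu\|>\rho_n\ge\min(\rho_0,\lambda\gamma)\,q^{-c}.
\]
This suffices, because $\Psi^{-1}$ is Lipschitz on a neighborhood of $\Psi(\bt)$ in $M$, and the rest of $M$ is at a positive distance from $\Psi(\bt)$.
\end{proof}

\begin{lemma}\label{lemmahole}
There is $\epsilon\in(0,1)$ such that every ball $B(\bs,\rho)\subset V$ with $\rho\le1$ contains an $(\epsilon/C)$-clear ball of radius $\epsilon\rho$.
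\end{lemma}

\begin{proof}
There is $\delta\in(0,1)$ such that $\max_{B(\bzero,1/2)}|g|\ge\delta$ for all $g$ satisfying (a) and (b). Otherwise, by (b) and the Arzel\`a--Ascoli theorem, a sequence of such functions would converge, with all derivatives of order at most $D$, to a function vanishing on $B(\bzero,1/2)$, contrary to (a).

Put $\epsilon:=\delta/(4C)$. Let $g$ be attached to $B(\bs,\rho)$, and pick $\bx\in B(\bzero,1/2)$ with $|g(\bx)|\ge\delta$. Being $C$-Lipschitz, $g$ has no zero in $B(\bx,2\epsilon)\subset B(\bzero,1)$. By (c), the ball $B(\bs+\rho\bx,\epsilon\rho)$ is $(\epsilon/C)$-clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremmain}]
Since $M$ has a nondegenerate point, we may take $V$ to be a ball of radius $\rho_0\le1$. Fix an integer $m\ge2$, and let $V$ be the only cube of generation $0$. To pass from one generation to the next, take in each cube the clear ball given by Lemma \ref{lemmahole}, and cut it into $m^k$ equal cubes. Generation $n$ then consists of $m^{kn}$ cubes of radius $\rho_n=(\epsilon/m)^n\rho_0$ with disjoint interiors. Let $E$ be the set of points which lie in a cube of every generation. By Observation \ref{obsclear}, $\Psi(E)\subset\BA_M(\psi_c)$.

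Choose a nested sequence of cubes at random, uniformly at each step, and let $\sigma$ be the distribution of its limit point, a probability measure on $E$. Put
\[
a:=\frac{k\log m}{\log(m/\epsilon)},\qquad\text{so that}\qquad m^{-kn}=(\rho_n/\rho_0)^a.
\]
By comparison of volumes, a set of diameter $r\in[\rho_{n+1},\rho_n)$ meets at most $3^k$ cubes of generation $n$. Its $\sigma$-measure is therefore at most $3^km^{-kn}\le(3m)^k(r/\rho_0)^a$. By the mass distribution principle \cite[\S4.1]{Falconer}, such a bound implies $\dim E\ge a$. Since $\Psi$ is bi-Lipschitz on $V$, and $a\to k$ as $m\to\infty$, we get $\dim\BA_M(\psi_c)=k$.

For the last assertion, take any $\bx\in\BA_M(\psi_c)$. It is not rational, so any rationals $\br_n\in M$ tending to $\bx$ have $H(\br_n)\to\infty$. If $\phi/\psi_c\to0$, then $\|\bx-\br_n\|/\phi(H(\br_n))\to\infty$, so $\phi$ is not a Dirichlet function.
\end{proof}

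\section{The hyperplane game}\label{sectiongame}

We recall the game of \cite{BFKRW}, with the conventions of \cite{FKMS}. Let $0<\beta<1$. Bob opens with a ball in $\R^k$. Each time he has played a ball $B$ of radius $\rho$, Alice names an affine hyperplane $\LL$, and Bob must answer with a ball of radius at least $\beta\rho$ contained in $B\smallsetminus\LL^{(\beta\rho)}$. A set $S$ is \emph{hyperplane winning} if for every $\beta$ Alice can ensure that either Bob is left without a move or the intersection of his balls meets $S$. We may thus assume that Bob always has a move. A set $S\subset M$ is \emph{hyperplane winning relative to $M$} if $\Psi^{-1}(S)\cup(\R^k\smallsetminus K)$ is hyperplane winning for every local parameterization $\Psi:U\to M$ and every compact $K\subset U$.

We say that Alice \emph{stalls} when she names a hyperplane through the center of Bob's ball. His radius is then multiplied by a factor which is at least $\beta$ and at most $1/2$.

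Let $\Psi$, $V$, $D$ and $C$ be as in Section \ref{sectionaux}, and fix a compact set $K\subset\Int V$. The next lemma is the counterpart of Lemma \ref{lemmahole} for the game.

\begin{lemma}\label{lemmagame}
For each $\beta$, all sufficiently small $\gamma>0$ have the following property. Once Bob has played a ball $B(\bs,\rho)$ which meets $K$ and has radius $\rho\le\gamma$, Alice can ensure that after finitely many moves (possibly none) his ball is $\gamma$-clear and has radius at least $\gamma\rho$.
\end{lemma}

\begin{proof}
Put $R:=3C/\beta$. If $\gamma$ is small, then $B(\bs,R\rho)\subset V$ and $R\rho\le1$; let $g$ be attached to this larger ball by Lemma \ref{lemmaaux}. We follow the game in the coordinate $\bx$ of the point $\bs+R\rho\bx$. The rules are unchanged, and Bob's ball becomes $B(\bzero,1/R)$. Say that a ball $B(\bx,r)\subset B(\bzero,1/R)$ has \emph{order $j$} if
\[
|\partial^\alpha g(\bx)|\ge Rr\quad\text{for some $\alpha$ with }|\alpha|=j.
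\]
By (a), $B(\bzero,1/R)$ has order $j$ for some $j\le D$.

\begin{claim}
If Bob's ball $B(\bx,r)$ has order $j$, where $1\le j\le D$, then Alice can force him to play a ball of order $j-1$ and radius at least $\beta r^2/R$.
\end{claim}

\begin{subproof}
Some derivative $h$ of $g$ of order $j-1$ satisfies $|\partial_ih(\bx)|\ge Rr$ for some $i$. Alice names the zero set $\LL$ of the affine function
\[
\ell(\by):=h(\bx)+\nabla h(\bx)\cdot(\by-\bx).
\]
Moving in the $i$th coordinate direction shows that $|\ell(\by)|\ge Rr\dist(\by,\LL)$. So on Bob's next ball we have $|\ell|\ge R\beta r^2=3Cr^2$, while $|h-\ell|\le Cr^2$ by (b) and Taylor's theorem. Thus $|h|\ge r^2$ on that ball, whose radius is at least $\beta r>r^2/R$. Alice now stalls until the radius is for the first time at most $r^2/R$. The ball so reached is as required.
\end{subproof}

After at most $D$ applications of the claim, Bob's ball $B(\bx,r)$ has order $0$, and $r\ge r_*$ for some $r_*>0$ depending only on $\beta$, $C$ and $D$. Since $|g(\bx)|\ge Rr>2Cr$, the function $g$ has no zero in $B(\bx,2r)\subset B(\bzero,1)$. In the original coordinates Bob's ball has radius $rR\rho$, and by (c) the rational parameters in its double satisfy $q^{-c}\le CR\rho$. Both conclusions follow provided that $\gamma\le r_*/C$.
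\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremwinning}]
Given $\Psi$, $K$ and $\beta$, let $V\subset U$ be a compact neighborhood of $K$, and let $\gamma$ be as in Lemma \ref{lemmagame}. Alice stalls until the radius is at most $\gamma$. From then on she alternates between following Lemma \ref{lemmagame} and stalling once. If one of Bob's balls misses $K$, she has won. Otherwise the balls shrink to a point $\bt\in K$, to which Observation \ref{obsclear} applies with $\lambda=\beta\gamma$. Hence $\Psi(\bt)\in\BA_M(\psi_c)$.
\end{proof}

\section{Very well approximable points}\label{sectionVWA}

\begin{definition}
A locally finite Borel measure $\mu$ on an open set $U\subset\R^k$ is \emph{absolutely friendly} if there are $C_\mu,\eta>0$ such that every ball $B$ of radius $\rho\le1$ centered on $\Supp\mu$ satisfies $\mu(2B)\le C_\mu\,\mu(B)$ and, when $B\subset U$,
\begin{equation}\label{decay}
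\mu\big(B\cap\LL^{(\tau\rho)}\big)\le C_\mu\tau^\eta\mu(B)\quad\text{for all $\tau>0$ and all affine hyperplanes $\LL$.}
\end{equation}
\end{definition}

Let $\Psi$ and $\mu$ be as in Theorem \ref{theoremVWA}. Fix compact sets $K\subset\Int V$ and $V\subset U$ such that all points of $\Psi(V)$ are nondegenerate. For $Q\ge1$, let $Z_Q$ be the finite set of rational parameters in $K$ of height at most $Q$.

\begin{lemma}\label{lemmameasure}
There are $b,\gamma>0$ such that $\mu\big(Z_Q^{(\tau Q^{-c})}\big)\lesssim\tau^b$ for all $Q\ge1$ and $0<\tau\le\gamma$.
\end{lemma}

\begin{proof}
Choose $\beta<1/2$ with $C_\mu(4\beta)^\eta<1$. With this $\beta$, Bob can keep his centers on $\Supp\mu$. Indeed, suppose he has played $B(\bs,\rho)\subset U$ with $\bs\in\Supp\mu$ and $\rho\le1$, and Alice names $\LL$. By \eqref{decay} there is $\bt\in\Supp\mu\cap B(\bs,\rho/2)$ outside $\LL^{(2\beta\rho)}$, and $B(\bt,\beta\rho)$ is a legal answer.

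Let $\gamma\le1/3$ be as in Lemma \ref{lemmagame}, and so small that $K^{(3\gamma)}\subset V$. Playing that lemma against such a Bob, we see that every ball $B$ of radius $\rho\le\gamma$ which meets $K$ and is centered on $\Supp\mu$ contains a $\gamma$-clear ball $B'$ of radius at least $\gamma\rho$, also centered on $\Supp\mu$. By the doubling property, $\mu(2B)\le C'\mu(B')$ with $C'$ independent of $B$.

Now let $\rho<\gamma Q^{-c}$, and take a maximal family of disjoint balls $B_i$ of radius $\rho$ centered on $\Supp\mu\cap Z_Q^{(\rho)}$. These balls meet $K$, and their doubles cover $\Supp\mu\cap Z_Q^{(\rho)}$. Since $B_i'$ is $\gamma$-clear and has radius less than $\gamma Q^{-c}$, the ball $2B_i'$ misses $Z_Q$. Hence $B_i'\subset Z_Q^{(2\rho)}\smallsetminus Z_Q^{(\gamma\rho)}$, and
\[
\mu\big(Z_Q^{(\gamma\rho)}\big)\le\sum_i\mu(2B_i)\le C'\sum_i\mu(B_i')\le C'\Big(\mu\big(Z_Q^{(2\rho)}\big)-\mu\big(Z_Q^{(\gamma\rho)}\big)\Big).
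\]
That is, $\mu\big(Z_Q^{(\gamma\rho)}\big)\le\theta\,\mu\big(Z_Q^{(2\rho)}\big)$ with $\theta:=C'/(C'+1)<1$. Iterating this from the bound $\mu\big(Z_Q^{(\gamma Q^{-c})}\big)\le\mu(V)$ proves the lemma with $b=\log\theta/\log(\gamma/2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremVWA}]
The parameters of nondegenerate points form an open set of full measure, which is covered by the interiors of countably many sets $K$ as above. So it suffices to treat $\bt\in\Int K$. Apply Lemma \ref{lemmameasure} with $Q=2^n$ and $\tau=2^{-n\epsilon}$. By the Borel--Cantelli lemma, $\mu$-almost every $\bt\in\Int K$ satisfies, for every rational $\epsilon>0$,
\[
\dist(\bt,Z_{2^n})>2^{-n(c+\epsilon)}\quad\text{for all large }n.
\]
Such a $\bt$ is not a rational parameter. So if $\br_j\in\Q^d\cap M$ tends to $\Psi(\bt)$, then $q_j:=H(\br_j)\to\infty$, and $\br_j\in\Psi(K)$ for large $j$. Taking $n$ with $q_j\le2^n<2q_j$ gives
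\[
\|\bt-\Psi^{-1}(\br_j)\|>(2q_j)^{-c-\epsilon}\quad\text{for all large }j.
\]
Since $\epsilon$ is arbitrarily small and $\Psi^{-1}$ is locally Lipschitz, $\Psi(\bt)\notin\VWA_M(\psi_c)$.

For the assertion about volume, cover $M$ by countably many parameterizations defined on open cubes, and take $\mu$ to be Lebesgue measure.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beresnevich} V. Beresnevich, \emph{Badly approximable points on manifolds}, Invent. Math. \textbf{202} (2015), 1199--1240.

\bibitem{BombieriPila} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{BFKRW} R. Broderick, L. Fishman, D. Kleinbock, A. Reich, and B. Weiss, \emph{The set of badly approximable vectors is strongly $C^1$ incompressible}, Math. Proc. Cambridge Philos. Soc. \textbf{153} (2012), 319--339.

\bibitem{BFS} R. Broderick, L. Fishman, and D. Simmons, \emph{Badly approximable systems of affine forms and incompressibility on fractals}, J. Number Theory \textbf{133} (2013), 2186--2205.

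\bibitem{DattaShao} S. Datta and L. Shao, \emph{Hyperplane winning for bad in manifolds}, preprint (2026), arXiv:2610.12037.

\bibitem{Falconer} K. Falconer, \emph{Fractal geometry: Mathematical foundations and applications}, Wiley, Chichester, 1990.

\bibitem{FKMS} L. Fishman, D. Kleinbock, K. Merrill, and D. Simmons, \emph{Intrinsic Diophantine approximation on manifolds: General theory}, Trans. Amer. Math. Soc. \textbf{370} (2018), 577--599; arXiv:1509.05439.

\bibitem{Habegger} P. Habegger, \emph{Diophantine approximations on definable sets}, Selecta Math. (N.S.) \textbf{24} (2018), 1633--1675; arXiv:1608.04547.

\bibitem{KLW} D. Kleinbock, E. Lindenstrauss, and B. Weiss, \emph{On fractal measures and Diophantine approximation}, Selecta Math. (N.S.) \textbf{10} (2004), 479--523.

\bibitem{KdS} D. Kleinbock and N. de Saxc\'e, \emph{Rational approximation on quadrics: A simplex lemma and its consequences}, Enseign. Math. \textbf{64} (2018), 459--476.

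\bibitem{PV} A. Pollington and S. Velani, \emph{Metric Diophantine approximation and ``absolutely friendly'' measures}, Selecta Math. (N.S.) \textbf{11} (2005), 297--307.

\bibitem{Schmidt1} W. M. Schmidt, \emph{On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. \textbf{123} (1966), 178--199.

\bibitem{Schmidt2} W. M. Schmidt, \emph{Badly approximable systems of linear forms}, J. Number Theory \textbf{1} (1969), 139--154.

\bibitem{Wilkie} A. J. Wilkie, \emph{Rational points on definable sets}, O-minimality and Diophantine geometry, London Math. Soc. Lecture Note Ser., vol. 421, Cambridge Univ. Press, 2015, pp. 41--65.

\end{thebibliography}

\end{document}
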